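# A short elementary proof that Sp₂ₙ(q) is (2,3)-generated for n ≥ 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellegrini and Tamburini Bellani proved that $\mathrm{Sp}_{2n}(q)$ is generated by an involution and an element of order 3 for all $n\ge4$ and all $q$. We give a short self-contained proof with new generators. It uses no classification theorem and no machine computation, and no individual value of $n$ or $q$ needs separate treatment.

## 1. Introduction

A group is *(2,3)-generated* if it is generated by an element of order 2 and an element of order 3.

**Theorem.** *Let $n\ge 4$ and let $q$ be any prime power. Then $\mathrm{Sp}_{2n}(q)$ is generated by an element $x$ of order 2 and an element $y$ of order 3. They can be chosen so that a power of $xy$ is a transvection.*

**Previous results.** Liebeck and Shalev [LS] showed that, apart from $\mathrm{PSp}_4(2^k)$ and $\mathrm{PSp}_4(3^k)$, all but finitely many finite simple classical groups are (2,3)-generated. Sanchini and Tamburini [ST] treated the symplectic groups constructively for $n\ge25$ with $q$ odd, and for $n\ge 40$ with $q$ even. Vasilyev and Vsemirnov [VV1, VV2] treated $\mathrm{Sp}_8(\mathbb Z)$ and $\mathrm{Sp}_{10}(\mathbb Z)$.

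The (2,3)-generation of $\mathrm{Sp}_{2n}(q)$ for all $n\ge4$ is due to Pellegrini and Tamburini Bellani [PT1]. As recalled there, it fails for $n=2$, and for $n=3$ with $q$ odd. Theirs is the only proof of the full statement that I know. It treats $n=4,5,6,7,8,9,11$ and $q=2$ separately. It relies on tables of maximal subgroups, classification theorems of Guralnick–Saxl, Liebeck–Praeger–Saxl and McLaughlin, the vanishing of certain cohomology groups, and many computations of determinants and element orders.

**What is new.** The generators and the proof are new. Beyond elementary algebra, the only fact we quote is that a symplectic group over a field is generated by its transvections [T, Chapter 8].

We start from a pair of operators of orders 2 and 3 on a space of Laurent polynomials (§2). We add a hyperbolic plane and adjust the pair so that $xy$ is semisimple except for one Jordan block of size 2 (§§3–4). This gives a transvection. We then show directly that the orbit of a vector spanning its centre contains every nonzero vector (§§5–6).

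**Sources of ideas.** The operator in Lemma 1 is a rank-one Demazure–Lusztig operator [L]. Adjusting a characteristic polynomial by root elements is the idea behind Steinberg's cross-section [S]. Lemma 5 is a small part of Dickson's counting argument for subgroups of $\mathrm{SL}_2(q)$ [D]. Taking a power of a short word to obtain an element with a large fixed space is standard in this subject; see [PT1, PT2].

**Notation.** Let $F=\mathbb F_q$ have characteristic $p$. Maps act on the left. In a symplectic space over $F$, put
$$T_a(\lambda)v=v+\lambda(v,a)a,\qquad E_{a,b}\,v=v+(v,a)b+(v,b)a\quad\text{for }(a,b)=0 .$$
These maps are isometries, and $E_{a,b}^{-1}=E_{a,-b}$. Conjugation by an isometry $\sigma$ takes them to $T_{\sigma a}(\lambda)$ and $E_{\sigma a,\sigma b}$.

## 2. A space of Laurent polynomials

Let $A=F[t,t^{-1}]$ and $s=t+t^{-1}$. Then $A$ is a free $F[s]$-module with basis $1,t$.

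Let $r\in F(s)$ be a nonzero rational function vanishing at infinity, with denominator $g$ in lowest terms. For $\alpha\in F[s]$, let $\ell(\alpha)$ be the coefficient of $s^{-1}$ in the expansion of $r\alpha$ in descending powers of $s$. Define
$$W(r)=A/gA,\qquad (\alpha+\beta t,\ \alpha'+\beta' t)=\ell(\alpha\beta'-\beta\alpha')\quad(\alpha,\beta,\alpha',\beta'\in F[s]).$$
We have $\ell(\alpha F[s])=0$ if and only if $r\alpha$ is a polynomial, that is, if and only if $g\mid\alpha$. So this alternating form is well defined and nondegenerate. The space has dimension $2\deg g$, and any $2\deg g$ consecutive powers of $t$ form a basis.

Let $Z$ denote multiplication by $t$. Since $t^2=st-1$, it has determinant 1 over $F[s]$, so it is an isometry of $W(r)$. Hence $\mu_k=(t^i,t^{i+k})$ does not depend on $i$. The recursion $t^{k+1}=st^k-t^{k-1}$ gives
$$\mu_1=\ell(1),\quad \mu_2=\ell(s),\quad \mu_3=\ell(s^2-1),\quad \mu_4=\ell(s^3-2s),\quad \mu_5=\ell(s^4-3s^2+1).\tag{1}$$

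**Lemma 1.** *Suppose that $p=2$, or that $r=\lambda/((s-1)s^{2k})$ with $\lambda\in F^*$ and $k\ge0$. Then $W(r)$ has an isometry $X$ such that $X^2=I$, the product $Y=XZ$ satisfies $Y^2+Y+I=0$, and*
$$X(1)=-1,\quad X(t)=t^{-1}-1,\quad X(t^{-1})=t-1,\quad X(t^2)=-t+t^{-1}-t^{-2}.\tag{2}$$

*Proof.* Define a linear map $X$ on $A$ by
$$X(1)=-1,\qquad XZ+Z^{-1}X=-I.\tag{3}$$
These conditions determine the $X(t^i)$ recursively in both directions, and they give (2). Conjugating by $Z$ gives the second relation $ZX+XZ^{-1}=-I$. Therefore
$$X^2Z=-X-XZ^{-1}X=ZX^2.$$
As $X^2$ fixes $1$, it follows that $X^2=I$. Now (3) says that $Y+Y^{-1}=-I$.

Subtracting the two relations shows that $X$ commutes with multiplication by $d=t-t^{-1}$. We have $A=F[d]+F[d]t$, and $X+I$ sends $1$ to $0$ and $t$ to $s-1$. Hence
$$(X+I)A=(s-1)F[d].\tag{4}$$
In particular $X$ preserves $(s-1)A$. It also commutes with $s^2=d^2+4$, and with $s=d$ if $p=2$. Under either hypothesis, therefore, $X$ preserves $gA$ and acts on $W(r)$.

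Every element of $F[d]$ has the form $\alpha+\beta d$ with $\alpha,\beta\in F[s^2]$. Since $d=2t-s$,
$$\bigl(1,\ (s-1)(\alpha+\beta d)\bigr)=2\,\ell\bigl((s-1)\beta\bigr).$$
This is zero, because either $p=2$ or $r(s-1)\beta$ involves only even powers of $s$. By (4), the adjoint $X^*$ of $X$ on $W(r)$ thus satisfies $X^*(1)=-1$. Taking adjoints in (3) gives $X^*Z+Z^{-1}X^*=-I$. These two conditions determine the operator, so $X^*=X=X^{-1}$. Thus $X$ is an isometry. ∎

## 3. The generators

Fix $n\ge4$. We distinguish three cases, and in each we define a polynomial $G_0\in\mathbb F_p[s]$ of degree $n-1$.

- **Case I** ($p=2$): $G_0=s(s-1)^{n-2}$.
- **Case II** ($p$ odd, $n$ even): $G_0=s^{n-2}(s-1)$.
- **Case III** ($p$ odd, $n$ odd): $G_0=s^{n-3}(s-1)^2$.

**Lemma 2.** *There is $c\in F^*$ with $\mathbb F_p[c]=F$ such that $G=G_0+c$ is separable and has no root in $\mathbb F_p$.*

*Proof.* If $q\neq p$, take any $c$ with $\mathbb F_p[c]=F$. If $q=p$, take $c$ with $-c\notin G_0(\mathbb F_p)$; this is possible because $G_0(0)=G_0(1)$. In both cases $G$ has no root in $\mathbb F_p$, and so $c=G(0)\ne0$.

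Write $G_0=s^i(s-1)^j$. Since $p$ does not divide both $i$ and $j$, the derivative
$$G'=s^{i-1}(s-1)^{j-1}\bigl((i+j)s-i\bigr)$$
is nonzero. All its roots lie in $\mathbb F_p$, so $G$ is separable. ∎

Fix such a $c$. Put $m=n-1$ in Case II and $m=n-2$ in Case III. In these two cases $m$ is odd and at least 3, and we put $g=(s-1)s^{m-1}$.

The table below defines a symplectic space $W$ of dimension $2n-2$. From now on a Laurent polynomial, used as a vector, lies in the first (or only) summand of $W$. We write $w$ for the vector $1$ of that summand. Let
$$V=W\perp\langle e,f\rangle,\qquad (f,e)=1,$$
so that $\mathrm{Sp}(V)=\mathrm{Sp}_{2n}(q)$. The table also defines two orthogonal vectors $u,f'\in V$.

| Case | $W$ | $u$ | $f'$ |
|---|---|---|---|
| I | $W\bigl((s+1)^{n-4}/G\bigr)$ | $\sqrt c\;w$ | $f$ |
| II | $W(1/g)$ | $cw/2$ | $2f+w$ |
| III | $W(1/g)\perp W\bigl(-c/(s-1)\bigr)$ | the vector $1$ of the second summand | $2f+w$ |

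The symbols $r,\ell,\mu_k$ will refer to the first summand. In every case $r$ vanishes to order at least 3 at infinity. So $\ell(1)=\ell(s)=0$, and by (1)
$$\mu_1=\mu_2=0.\tag{5}$$

Lemma 1 applies to each summand of $W$ and gives isometries $X,Y,Z$ of $W$. Extend them by the identity on $\langle e,f\rangle$. Put $x_1=E_{e,w}X$ and $h=E_{f',u}$. Our generators are
$$x=hx_1,\qquad y=x_1Z .$$

**Lemma 3.** *The elements $x,y\in\mathrm{Sp}(V)$ have orders 2 and 3. Moreover $xf=f+w$, and $z:=xy$ equals $hZ$ and fixes $f$.*

*Proof.* Since $Xe=e$ and $Xw=-w$, the involution $X$ inverts $E_{e,w}$. Thus $x_1^2=I$. Also
$$x_1f=f+w,\qquad x_1w=-w,\qquad x_1u=-u.$$
In Cases II and III, it follows that $x_1$ fixes $f'$. In Case I it sends $f'$ to $f'+w$, and $E_{f'+w,u}=E_{f',u}$ because $u\in\langle w\rangle$ and $p=2$. In all cases, then, $x_1hx_1=E_{f',-u}=h^{-1}$. Hence $x^2=I$. Also $z=hx_1^2Z=hZ$, and both $h$ and $Z$ fix $f$.

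Next, $y=E_{e,w}Y$ acts by
$$ye=e,\qquad yf=f+w,\qquad y\varphi=Y\varphi+(Y\varphi,w)e\quad(\varphi\in W).$$
Since $I+Y+Y^2=0$ on $W$, we obtain $y^2\varphi=Y^2\varphi-(\varphi,w)e$ and $y^3\varphi=\varphi$. Using (2) and (5), we also obtain
$$y^3f-f=w+yw+y^2w=(Yw,w)e=(t^{-1}-1,\,1)e=0 .$$
So $y^3=I$. Finally $xf=yf=f+w$, so neither $x$ nor $y$ is the identity. ∎

## 4. A power of $xy$ is a transvection

The element $z$ acts on the symplectic space $\overline V=f^\perp/\langle f\rangle\cong W$. Bars denote images in $\overline V$. Put $S=z+z^{-1}$.

**Lemma 4.**

(a) *The vectors $z^i\overline w$ ($i\in\mathbb Z$) span $\overline V$, and $G(S)=0$ on $\overline V$.*

(b) *Some power of $z$ equals $T_f(\gamma)$ with $\gamma\neq0$. If $p=2$, we can take $\gamma=1$.*

*Proof.* We first prove (a), together with the claim that $f\in(z-I)V$.

*Case I.* Here $h$ is trivial on $\overline V$, so $z$ acts there as multiplication by $t$ on $A/GA$. This proves (a).

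Let $\varphi=c^{-1/2}(1+t^{-1})(s+1)^{n-2}\in W$. Since $s(s+1)^{n-2}=c$ in $W$, we have $(t+1)\varphi=u$. Therefore
$$z(e+\varphi)=e+u+t\varphi+(t\varphi,u)f=e+\varphi+\ell\bigl((s+1)^{n-2}\bigr)f .$$
Now
$$r\,(s+1)^{n-2}=\frac{r(G+c)}{s}=\frac{(s+1)^{n-4}}{s}+\frac{cr}{s},$$
and the coefficient of $s^{-1}$ here is 1. Thus
$$z(e+\varphi)=e+\varphi+f,\tag{6}$$
which proves the claim.

*Cases II and III.* If $\varphi\in W$ is orthogonal to $w$ and $u$, then $h$ fixes $\varphi$, and so
$$z^{-1}\varphi=t^{-1}\varphi,\qquad S\varphi=s\varphi+(t\varphi,w)u+(t\varphi,u)(2f+w).\tag{7}$$
This applies to $\varphi=s^i$ and to $\varphi=u$.

As $r=1/g$, the pairing $(ts^i,w)=-\ell(s^i)$ is $0$ for $0\le i<m-1$ and is $-1$ for $i=m-1$. In Case III we also have $su=u$ and $(tu,u)=c$. Hence (7) gives $S^iw=s^i$ for $0\le i<m$, and
$$\begin{aligned}
&\text{Case II:}&& g(S)w=-c(w+f), &&\text{so } G(S)w=-cf;\\
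&\text{Case III:}&& g(S)w=-u,\quad (S-I)u=c(2f+w), &&\text{so } G(S)w=-2cf.
\end{aligned}\tag{8}$$

So the span of the $z^i\overline w$ contains the images of $1,s,\dots,s^{m-1}$ and $u$. By (7) it also contains the images of their multiples by $t^{-1}$. It is therefore all of $\overline V$. Since $G(S)$ commutes with $z$ and kills $\overline w$, part (a) follows.

Consider the quotient $V/(z-I)V$, on which $S$ acts as 2. The vector $u$ vanishes there, because $ze=e-2u$. Then $w$ vanishes too. This is immediate in Case II, and in Case III it follows from $g(S)w=-u$ and $g(2)=2^{m-1}\neq0$. By (8), $f$ also vanishes, which proves the claim.

*Proof of (b).* By Lemma 2, $G$ is separable and $G(\pm2)\ne0$. Hence
$$t^{n-1}G(t+t^{-1})=\prod_{G(\xi)=0}(t^2-\xi t+1)$$
is separable and does not vanish at 1. By (a), the action of $z$ on $\overline V$ thus has no eigenvalue 1, and its order $N$ is prime to $p$.

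Since $z$ is trivial on $\langle f\rangle$ and on $V/f^\perp$, its generalized 1-eigenspace $P$ is a plane containing $f$. This plane has a $z$-invariant complement isomorphic to $\overline V$, on which $z^N=I$. The claim gives $(z-I)P=\langle f\rangle$, and on $P$ we have $z^N-I=N(z-I)$.

Thus $z^N-I$ has image $\langle f\rangle$. As $z^N$ is an isometry, $z^N=T_f(\gamma)$ with $\gamma\ne0$. If $p=2$, then $N$ is odd and (6) gives $\gamma=1$. ∎

## 5. Two vectors in the orbit of $f$

Let $H=\langle x,y\rangle$, and let $\Omega=Hf$ be the orbit of the vector $f$. By Lemma 4(b),
$$T_a(\gamma)\in H\quad\text{for all }a\in\Omega.\tag{9}$$
By Lemma 4(a) and the nondegeneracy of $\overline V$, we have $(z^ixf,xf)\neq0$ for some $i$. Applying $x$ gives $(xz^ixf,f)\ne0$, so
$$\Omega\not\subseteq f^\perp.\tag{10}$$

We shall find two vectors of $\Omega$ that differ by a multiple of $f$. For odd $p$ this uses the following fact about $\mathrm{SL}_2(q)$.

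**Lemma 5.** *Let $p$ be odd and $(f,v)\ne0$. Then some element of $L=\langle T_f(\gamma),T_v(\gamma)\rangle$ maps $f$ to $\lambda f$ with $\lambda\neq1$.*

*Proof.* The group $L$ is trivial on $\langle f,v\rangle^\perp$, so we regard it as a subgroup of $\mathrm{SL}(\langle f,v\rangle)=\mathrm{SL}_2(q)$. Suppose the lemma fails. Then $L$ does not contain $-I$, the only involution of $\mathrm{SL}_2(q)$, so $|L|$ is odd. The stabilizer $D\ne1$ of $\langle f\rangle$ in $L$ fixes $f$, so its nonidentity elements have $\langle f\rangle$ as their only eigenline.

The product of the two generators has odd order and trace $2-\gamma^2(f,v)^2\neq2$. It therefore has two distinct eigenvalues over the algebraic closure. Let $C\neq1$ be the stabilizer in $L$ of its unordered pair of eigenlines. An element of odd order cannot swap these lines, so they are exactly the eigenlines of each nonidentity element of $C$.

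Consider the stabilizers of the $|L:D|$ images of $\langle f\rangle$ and of the $|L:C|$ images of this pair. Comparing eigenlines shows that any two of them meet trivially. Hence
$$|L|\ge 1+|L:D|(|D|-1)+|L:C|(|C|-1)\ge 1+\tfrac12|L|+\tfrac12|L|,$$
a contradiction. ∎

**Lemma 6.** *There are $a\in f^\perp\setminus\langle f\rangle$ and $\kappa\in F^*$ such that $a$ and $a+\kappa f$ both lie in $\Omega$.*

*Proof.* Let $M=\langle t^{-2},t^{-1},1,t,t^2\rangle$. By (5), $M$ is orthogonal to $e,f,w,u$, so $h$ and $E_{e,w}$ fix it pointwise. Hence, for $\varphi\in W$,
$$z\varphi=t\varphi\ \text{ if }t\varphi\in M,\qquad x\varphi=X\varphi\ \text{ if }X\varphi\in M.\tag{11}$$
Put $a_i=f+t^i$. Since $a_0=xf$ and $zf=f$, it follows that $a_i\in\Omega$ for $-3\le i\le2$.

*Suppose $p$ is odd.* By (2) and (11),
$$xa_2=f+1-t+t^{-1}-t^{-2}=f+a_0-a_1+a_{-1}-a_{-2}.$$
So $f$ is a linear combination of the five vectors $xa_2,a_0,a_1,a_{-1},a_{-2}$. These lie in $\Omega\cap f^\perp$. None lies in $\langle f\rangle$, because $t^{-2},t^{-1},1,t$ are linearly independent.

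By (10), choose $v\in\Omega$ with $(f,v)\neq0$. One of the five vectors, say $a$, then has $(a,v)\ne0$. Thus $a=\alpha f+a'$ with $\alpha\neq0$ and $a'\in\langle f,v\rangle^\perp$. The element given by Lemma 5 lies in $H$ by (9), and it maps $a$ to $a+(\lambda-1)\alpha f$.

*Suppose $p=2$.* Since $1/r=s^3+s+c/(s+1)^{n-4}$, we have $r=s^{-3}+s^{-5}+O(s^{-6})$. So $\ell$ takes the values $0,0,1,0,1$ on $1,s,s^2,s^3,s^4$, and (1) gives
$$\mu_3=1,\qquad \mu_1=\mu_2=\mu_4=\mu_5=0 .$$
As $\gamma=1$, (9) shows that the sum of two vectors of $\Omega$ with pairing 1 lies in $\Omega$. Hence $\Omega$ contains $a_2+a_{-1}=t^2+t^{-1}$. By (2) and (11), it also contains $x(t^2+t^{-1})=1+t^{-1}+t^{-2}$ and the images of this vector under $z^2$ and $z^{-1}$, namely
$$v=t^2+t+1,\qquad v'=t^{-1}+t^{-2}+t^{-3}.$$
For $i=1,2,3$ we have $(v,t^{-i})=\mu_i+\mu_{i+1}+\mu_{i+2}=1$. So $(v,v')=1$, and $a=v+v'$ is a nonzero vector of $W$ lying in $\Omega$.

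The vectors $a_{-1},a_{-2},a_{-3}$ are mutually orthogonal, and each has pairing 1 with $v$. Adding them to $v$ one at a time shows that $\Omega$ also contains
$$v+a_{-1}+a_{-2}+a_{-3}=a+f. \qquad ∎$$

## 6. Proof of the Theorem

By Lemmas 3 and 4(b), it remains to show that $H=\mathrm{Sp}(V)$.

Let $U$ be the group of isometries acting trivially on both $\langle f\rangle$ and $\overline V$. It contains all $T_f(\lambda)$ and all $E_{f,b}$ with $b\in f^\perp$. So it is transitive on $\{v:(v,f)=\lambda\}$ for each $\lambda\ne0$.

For $\sigma\in U$, define $\theta(\sigma)\in\overline V$ by
$$\sigma v=v+(\overline v,\theta(\sigma))f\qquad(v\in f^\perp).$$
Then $\theta:U\to\overline V$ is a homomorphism with kernel $\{T_f(\lambda):\lambda\in F\}$, and $\theta(z\sigma z^{-1})=z\theta(\sigma)$. Put $B=\theta(H\cap U)$.

**Step 1: $B$ is an $F$-subspace.** It is an additive subgroup invariant under $z^{\pm1}$. Since $G_0$ has coefficients in $\mathbb F_p$, it is also invariant under $G_0(S)$. By Lemma 4(a), $G_0(S)$ acts on $\overline V$ as the scalar $-c$, and $\mathbb F_p[c]=F$.

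**Step 2: $B=\overline V$.** Suppose that $a,\,a+\kappa f\in\Omega\cap f^\perp$ with $\kappa\ne0$. The element $T_a(\gamma)^{-1}T_{a+\kappa f}(\gamma)$ of $H$ acts on $f^\perp$ by
$$v\mapsto v+\gamma\kappa(v,a)f .$$
Hence $\overline a\in B$. By Lemma 6, it follows that $B\neq0$.

Recall that $a_0=xf=f+w$. The vectors $z^i\overline{a}_0$ span $\overline V$ and $B$ is $z$-invariant, so $\overline a_0$ is not orthogonal to $B$. Applying $H\cap U$ to $a_0$ and using Step 1, we get
$$a_0+\lambda f\in\Omega\quad\text{for all }\lambda\in F.\tag{12}$$
The first observation of this step now applies to $a=a_0$ and gives $\overline a_0\in B$. Hence $B=\overline V$.

**Step 3: $\Omega$ is closed under nonzero scalars, and $U\le H$.** Let $\lambda\neq0$. Since $x$ swaps $f$ and $a_0$, (12) shows that $\Omega$ contains both $a_0+\lambda^{-1}f$ and
$$x(a_0+\lambda f)=\lambda(a_0+\lambda^{-1}f).$$
The $H$-orbits $\Omega$ and $\lambda\Omega$ therefore meet, and so they coincide.

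By (9), $H$ now contains $T_{\lambda f}(\gamma)=T_f(\gamma\lambda^2)$. Every element of $F$ is a sum of squares, so $\ker\theta\le H$. Together with Step 2 this gives $U\le H$.

**Step 4: $\Omega=V\setminus\{0\}$.** By (10), Step 3 and the transitivity of $U$, the orbit $\Omega$ contains $V\setminus f^\perp$. Applying elements of $H$, it contains $V\setminus v^\perp$ for every $v\in\Omega$. Given $a\neq0$, choose $v$ outside the two proper subspaces $f^\perp$ and $a^\perp$. Then $v\in\Omega$, and hence $a\in\Omega$.

Thus $H$ contains every $T_f(\lambda)$ and is transitive on the nonzero vectors. So it contains all symplectic transvections, and $H=\mathrm{Sp}(V)$. ∎

## References

[D] L. E. Dickson, *Linear Groups, with an Exposition of the Galois Field Theory*, Teubner, 1901.

[L] G. Lusztig, Equivariant K-theory and representations of Hecke algebras, *Proc. Amer. Math. Soc.* 94 (1985).

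[LS] M. W. Liebeck and A. Shalev, Classical groups, probabilistic methods, and the (2,3)-generation problem, *Ann. of Math.* 144 (1996).

[PT1] M. A. Pellegrini and M. C. Tamburini Bellani, On the (2,3)-generation of the finite symplectic groups, arXiv:2005.10347.

[PT2] M. A. Pellegrini and M. C. Tamburini Bellani, The (2,3)-generation of the finite simple odd-dimensional orthogonal groups, arXiv:2306.02390.

[S] R. Steinberg, Regular elements of semisimple algebraic groups, *Publ. Math. IHÉS* 25 (1965).

[ST] P. Sanchini and M. C. Tamburini, Constructive (2,3)-generation: a permutational approach, *Rend. Sem. Mat. Fis. Milano* 64 (1994).

[T] D. E. Taylor, *The Geometry of the Classical Groups*, Heldermann, 1992.

[VV1] V. L. Vasilyev and M. A. Vsemirnov, On (2,3)-generation of low-dimensional symplectic groups over the integers, *Comm. Algebra* 38 (2010).

[VV2] V. L. Vasilyev and M. A. Vsemirnov, The group $\mathrm{Sp}_{10}(\mathbb Z)$ is (2,3)-generated, *Cent. Eur. J. Math.* 9 (2011).
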